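\documentclass{amsart}
\usepackage{amssymb}

\title[Non-algebraic classes modulo torsion]{Non-algebraic classes modulo torsion in the Brown-Peterson tower at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 55N22, 55R40}
\keywords{Brown-Peterson cohomology, classifying space, cycle map, Milnor operation}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bp}[1]{BP\langle #1 \rangle}
\newcommand{\xc}{X(\mathbb{C})}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{Z}/p}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

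\begin{abstract}
For the prime $2$, Kameko found non-torsion classes that lift to $\bp{m}$ but not to $\bp{m+1}$.
We construct such classes for every prime $p$ and every $m$. They lie in the least possible degree, and they fail to lift even modulo torsion.
We also determine which classes of $B(SL_p^{n+1}/\mu_p)$ lift to each stage of the Brown-Peterson tower, and we realize obstructions of every order $p^k$ on smooth projective varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Fix a prime $p$. We write $H^*(Y)$ for $H^*(Y;\Zp)$, and we localize Chow groups at $p$.
If $X$ is a smooth complex variety, a class in $H^{2i}(\xc)$ is called algebraic when it comes from $CH^iX$.
The same term applies to the classifying space of a complex linear algebraic group, by means of Totaro's Chow ring \cite{totaro-1999}.
Atiyah and Hirzebruch \cite{ah} disproved the integral Hodge conjecture with a torsion class of degree $4$ coming from $B(\Fp)^3$.
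Totaro \cite{totaro-1997} explained their obstruction by showing that every algebraic class lifts to complex cobordism, and hence through the whole tower
\[
BP\longrightarrow\cdots\longrightarrow\bp{m+1}\longrightarrow\bp{m}\longrightarrow\cdots\longrightarrow\bp{0}=H\Zp .
\]
Here $\bp{m}^*=\Zp[v_1,\dots,v_m]$, and the $v_j$ are the Hazewinkel generators.
We say that $u\in H^*(Y)$ \emph{lifts to $\bp{m}$} if it is in the image of $\bp{m}^*(Y)$.
We say that it lifts \emph{modulo torsion} if $u+\tau$ lifts for some torsion class $\tau$. Put
\[
w(m)=1+p+\cdots+p^m .
\]
By Wilson's theorem \cite{wilson}, the map $BP^q(Y)\to\bp{m}^q(Y)$ is onto for $q\le 2w(m)$.
So a class of even degree that lifts to $\bp{m}$ but not to $\bp{m+1}$ has degree at least $2w(m)+2$.
Quick \cite{quick} found torsion classes of this kind, in exactly this degree, on $B(\Fp)^{m+3}$.

Adding a non-torsion algebraic class to one of Quick's classes gives a non-torsion example. The substantial problem is therefore to find classes that do not lift modulo torsion.
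For $m=0$, this was done by Pirutka and Yagita \cite{py} for $p\le5$, and by Kameko \cite{kameko-2015} for all $p$. See also Antieau \cite{antieau}.
For general $m$, Kameko \cite{kameko} studied the quotients
\[
G_n=SL_p^{n+1}/\mu_p
\]
by the diagonal copy of the center.
For $p=2$, he proved that $BG_{m+1}$ carries a non-torsion class that lifts to $\bp{m}$ and not to $\bp{m+1}$ \cite[Theorem 1.1]{kameko}.
His proof depends on the fact that $H^*(BG_n;\mathbb{Z}/2)$ is a polynomial algebra. He suggested that the result should hold at odd primes as well.
We prove this in a sharp form.

\begin{theorem}\label{theorem:1.1}
For every prime $p$ and every $m\ge0$, there is a class
\[
u\in H^{2w(m)+2}(BG_{m+1})
\]
with the following properties.
\begin{itemize}
\item[(1)] The class $u$ lifts to $\bp{m}$.
\item[(2)] The class $u$ does not lift to $\bp{m+1}$ modulo torsion. In particular, it is not a torsion class.
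\item[(3)] The class $pu$ is algebraic.
\end{itemize}
\end{theorem}

By Wilson's theorem, no space has such a class in a smaller even degree.
The next theorem settles the lifting problem for all the groups $G_n$. In particular, it shows that $G_{m+1}$ is the first of them to carry such a class.
Let $L_m(Y)$ be the image of $\bp{m}^*(Y)$ in $H^*(Y)/\mathrm{torsion}$, and let $Q_j$ be the Milnor operation of degree $2p^j-1$.

\begin{theorem}\label{theorem:1.2}
Let $p$ be any prime, and let $m,n\ge0$.
\begin{itemize}
\item[(1)] A class of even degree in $H^*(BG_n)$ lifts to $\bp{m}$ if and only if $Q_1,\dots,Q_m$ annihilate its mod $p$ reduction.
\item[(2)] The group $L_m(BG_n)/L_{m+1}(BG_n)$ is a vector space over $\Fp$. It is nonzero if and only if $m<n$. In that case it begins in degree $2w(m)+2$, where its dimension is $\binom{n}{m+1}$.
\item[(3)] The group $L_n(BG_n)$ is the image of $CH^*BG_n$ in $H^*(BG_n)/\mathrm{torsion}$.
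\item[(4)] We have $BP^{odd}(BG_n)=0$. Each of the following is equivalent to $m\ge n+1$: the group $\bp{m}^{odd}(BG_n)$ vanishes; the map $BP^*(BG_n)\to\bp{m}^*(BG_n)$ is onto.
\end{itemize}
\end{theorem}

Proposition~\ref{proposition:4.2} describes the quotients in (2) in all degrees. Part (4) extends \cite[Theorem 1.4]{kameko} to odd primes.
For $p=2$, Theorems~\ref{theorem:1.1} and \ref{theorem:1.2} can largely be read off from \cite[Proposition 4.2]{kameko}, so their new content is the case of odd $p$.

The next result concerns the order of the obstruction, and it goes beyond \cite{kameko} at $p=2$ too.

\begin{theorem}\label{theorem:1.3}
Let $p$ be any prime, and let $k\ge1$.
\begin{itemize}
\item[(1)] Let $m\ge0$. The class $u$ of Theorem~\ref{theorem:1.1} can be chosen so that its external power $u^{\times k}\in H^*(BG_{m+1}^k)$ has the following properties. It lifts to $\bp{m}$, and $p^ku^{\times k}$ is algebraic. On some finite subcomplex, $p^{k-1}u^{\times k}$ does not lift to $\bp{m+1}$ modulo torsion.
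\item[(2)] Let $m\ge1$ and $i\le w(m)+k(p^m-1)$. If $Y$ is a CW complex and $x\in H^{2i}(Y)$ lifts to $\bp{m}$, then $p^kx$ lifts to $BP$.
\end{itemize}
\end{theorem}

Thus, for $m\ge1$, the order $p$ in Theorem~\ref{theorem:1.1} is the largest possible in its degree.
We now deduce the consequence for varieties. For the motivic theory $\bp{m}_{\mathcal{M}}$ and its cycle map, see \cite[Section 4]{quick}.

\begin{corollary}\label{corollary:1.4}
Let $p$ be any prime, $m\ge0$, $k\ge1$ and $i\ge k(w(m)+1)$. There are a smooth projective complex variety $X$ and a class $v\in\bp{m}^{2i}(\xc)$, with image $\bar v\in H^{2i}(\xc)$, such that
\begin{itemize}
\item[(1)] $p^k\bar v$ is algebraic;
\item[(2)] $p^{k-1}\bar v$ does not lift to $\bp{m+1}$ modulo torsion;
\item[(3)] the image of $\mathrm{cl}\colon\bp{m}_{\mathcal{M}}^{2i,i}(X)\to\bp{m}^{2i}(\xc)$ contains $\alpha v$ for some nonzero integer $\alpha$, but it contains no class $p^{k-1}v+\tau$ with $\tau$ torsion.
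\end{itemize}
\end{corollary}

\begin{proof}
Put $G=G_{m+1}^k\times\Cx$ and $j=i-k(w(m)+1)$. Let $c$ generate $H^2(B\Cx)$.
The class $u'=u^{\times k}\times c^j$ has a lift $v'\in\bp{m}^{2i}(BG)$, and $p^ku'$ is algebraic.
Let $Y$ be the finite subcomplex given by Theorem~\ref{theorem:1.3}\,(1).
On $Y\times\mathbb{CP}^j$, the class $p^{k-1}u'$ does not lift to $\bp{m+1}$ modulo torsion.
Otherwise, the coefficient of the $j$-th power of the orientation class in a lift would lift $p^{k-1}u^{\times k}$ modulo torsion on $Y$.

By Ekedahl's theorem \cite{ekedahl}, there is an algebraic $G$-torsor over a smooth projective variety $X$ whose classifying map $f\colon\xc\to BG$ is an isomorphism on integral cohomology in any prescribed finite range of degrees.
If the range is large enough, then $Y\times\mathbb{CP}^j\to BG$ factors stably through $f$. So $v=f^*v'$ satisfies (1) and (2).

The first assertion of (3) follows from \cite[Proposition 1.2]{kameko}. That proposition holds for all primes, and says that any class pulled back from $\bp{m}^{2i}(BG)$ along an algebraic map has a nonzero multiple in the image of $\mathrm{cl}$.
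A class in the image of $\mathrm{cl}$ reduces to an algebraic class in $H^{2i}(\xc)$, which lifts to $BP$. So the second assertion follows from (2).
\end{proof}

In particular, Hodge classes of degree $2i$ that lift to $\bp{m}$, but not to $\bp{m+1}$ modulo torsion, exist on some smooth projective variety if and only if $i>w(m)$.

We do not determine the largest possible order in every degree. For $m\ge1$ and $i>w(m)$, let $p^e$ be the largest order in $L_m/L_{m+1}$ of a Hodge class of degree $2i$ on a smooth projective variety. Our results give
\[
\left\lfloor\frac{i}{w(m)+1}\right\rfloor\le e\le\left\lceil\frac{i-w(m)}{p^m-1}\right\rceil .
\]
The two bounds agree for $w(m)<i<w(m)+p^m$, but not in general.

The main work in this paper is the computation of $H^*(BG_n)$ for odd $p$. For $n=0$, that is, for $PGL_p$, it is due to Vistoli \cite{vistoli}; see also Kameko and Yagita \cite{ky}.
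We state the answer as Proposition~\ref{proposition:2.2} in Section~\ref{section:2}.
Section~\ref{section:3} contains two lemmas on the Milnor operations.
In Section~\ref{section:4}, we climb the tower and prove Theorems~\ref{theorem:1.1} and \ref{theorem:1.2}.
Theorem~\ref{theorem:1.3} is proved in Section~\ref{section:5}.
Section~\ref{section:6}, which does not use Sections~\ref{section:3} to \ref{section:5}, proves Proposition~\ref{proposition:2.2} for odd $p$.

\section{The cohomology ring}\label{section:2}

In this section, we describe $H^*(BG_n)$ in terms of two subgroups of $G_n$, one parabolic and one elementary abelian.

First, we write $G_n=\widetilde G_n/\Cx$, where
\[
\widetilde G_n=\{(g_0,\dots,g_n)\in GL_p^{n+1}\mid\det g_0=\cdots=\det g_n\}
\]
and $\Cx$ is the diagonal group of scalars. Let $V_0,\dots,V_n$ be the standard representations of $\widetilde G_n$.
Let $\widetilde K_n$ be the stabilizer of a line $\ell\subset V_0$, and put $K_n=\widetilde K_n/\Cx$. The character $\ell$ gives a splitting $\widetilde K_n\cong K_n\times\Cx$.
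The representations $(V_0/\ell)\otimes\ell^{-1}$ and $V_i\otimes\ell^{-1}$ identify the Levi factor of $K_n$ with the group of tuples in $GL_{p-1}\times GL_p^n$ having equal determinants.
Hence $H^*(BK_n)$ is a polynomial algebra over $\Zp$ generated by Chern classes.
The map $\pi\colon BK_n\to BG_n$ is a $\mathbb{CP}^{p-1}$-bundle. We put
\[
N=\mathrm{Im}\,\bigl(\pi_*\colon H^*(BK_n)\to H^{*-2p+2}(BG_n)\bigr).
\]

Next, let $\Gamma\subset SL_p$ be the usual extraspecial group of order $p^3$ with center $\mu_p$. It has exponent $p$ if $p$ is odd, and it is the quaternion group if $p=2$. Put
\[
A_n=\{(\gamma,\zeta_1\gamma,\dots,\zeta_n\gamma)\mid\gamma\in\Gamma,\ \zeta_i\in\mu_p\}/\mu_p\cong(\Gamma/\mu_p)\times\mu_p^n .
\]
This is an elementary abelian subgroup of $G_n$ of rank $n+2$.
Let $x_1,x_2$ be a basis of $H^1(B(\Gamma/\mu_p);\Fp)$, and let $t_i\in H^1(BA_n;\Fp)$ correspond to $\zeta_i$. Put $y_j=Q_0x_j$ and $z_i=Q_0t_i$.
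We denote restriction followed by reduction by
\[
\iota^*\colon H^*(BG_n)\to H^*(BA_n;\Fp).
\]
Define
\[
\chi=Q_0(x_1x_2),\qquad\delta=Q_1\chi=y_1y_2^p-y_1^py_2 .
\]
Define the Dickson invariant $D$ by
\[
\prod_{y\in\langle y_1,y_2\rangle}(Z+y)=Z^{p^2}-DZ^p+\delta^{p-1}Z,
\]
and let $f_i$ be the value of this polynomial at $Z=z_i$.
The class $\delta$ is not a zero divisor. In $H^*(BA_n;\Fp)[\delta^{-1}]$, we put
\[
a_i=\delta^{-1}\begin{vmatrix}x_1&x_2&t_i\\ y_1&y_2&z_i\\ y_1^p&y_2^p&z_i^p\end{vmatrix}.
\]
Thus $a_i-t_i$ is a linear combination of $x_1,x_2$ with coefficients in $\Fp[y_1,y_2,z_i,\delta^{-1}]$.
We assign weights to these elements as follows.
\[
\begin{array}{c|ccccc}
&D&f_i&\delta&\chi&a_i\\ \hline
\text{degree}&2p(p-1)&2p^2&2p+2&3&1\\
\text{weight}&0&0&2&1&-1
\end{array}
\]

Let $S=\Fp[D,f_1,\dots,f_n]$. For $I\subset\{1,\dots,n\}$, let $a_I$ be the product of the $a_i$, $i\in I$, in increasing order.
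The monomials
\[
\delta^k\chi^ea_I\qquad(k\in\mathbb{Z},\ e\in\{0,1\})
\]
are linearly independent over $S$. Indeed, $\delta,D,f_1,\dots,f_n$ are algebraically independent, and $\chi,a_1,\dots,a_n$ are independent linear forms in $x_1,x_2,t_1,\dots,t_n$ over the field $\Fp(y_1,y_2,z_1,\dots,z_n)$.

Let $\HH_s$ be the $S$-span of the monomials of weight $2k+e-|I|=s$, and put
\[
\HH=\bigoplus_{s\ge0}\HH_s,\qquad\HH_{>0}=\bigoplus_{s>0}\HH_s .
\]
Weight and degree have the same parity, and $\HH$ is finite dimensional in each degree.

\begin{lemma}\label{lemma:2.1}
\begin{itemize}
\item[(1)] The classes $-D$ and $f_i$ are images under $\iota^*$ of Chern classes.
\item[(2)] The classes $\chi$ and $\delta$, and all classes $Q_1\iota^*(x)$, are images of torsion classes.
\item[(3)] The group $N$ consists of algebraic classes and contains $pH^*(BG_n)$. It is annihilated by every torsion class, and $\iota^*(N)=0$.
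\end{itemize}
\end{lemma}

\begin{proof}
(1) The restriction of $V_0^*\otimes V_0$ to $A_n$ is the regular representation of $\Gamma/\mu_p$. The restriction of $V_0^*\otimes V_i$ is its twist by $\zeta_i$. Take $c_{p^2-p}$ of the former and $c_{p^2}$ of the latter.

(2) The class of the extension $SL_p\to PGL_p$ restricts to the class of $\Gamma$. This is a nonzero multiple of $x_1x_2$ for odd $p$, and it is $x_1^2+x_1x_2+x_2^2$ for $p=2$. Its integral Bockstein gives $\chi$ up to a unit.
On the reduction of an integral class, we have $Q_1=-Q_0P^1$, where $P^1=Sq^2$ if $p=2$. So $Q_1\iota^*(x)$ is the image of an integral Bockstein. This applies to $\delta=Q_1\chi$.

(3) Proper push-forward preserves algebraic classes, and $\pi_*$ sends the top Chern class of the relative tangent bundle to $p$.
If $\tau$ is torsion, then $\pi^*\tau=0$. So $\tau N=0$ by the projection formula.
By (2), this gives $\delta\cdot\iota^*(N)=0$, and hence $\iota^*(N)=0$.
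\end{proof}

Our main computation is the following.

\begin{proposition}\label{proposition:2.2}
The homomorphism $\iota^*$ has image $\HH$ and kernel $N$. It maps the torsion subgroup of $H^*(BG_n)$ isomorphically onto $\HH_{>0}$.
\end{proposition}

For odd $p$, the proof is given in Section~\ref{section:6}.
For $p=2$, the proposition restates results of Kameko, as follows.
By \cite[Propositions 2.1 and 2.2]{kameko}, restriction identifies $H^*(BG_n;\mathbb{Z}/2)$ with the polynomial algebra on $D^{1/2},\chi,\chi a_1,\dots,\chi a_n$.
Here $\delta=\chi^2$, $f_i=(\chi a_i)^2$, $Q_0D^{1/2}=\chi$ and $Q_0(\chi a_i)=0$. So
\[
\mathrm{Ker}\,Q_0=\HH,\qquad\mathrm{Im}\,Q_0=\HH_{>0}.
\]
The $Q_0$-homology is concentrated in even degrees, and therefore all torsion has order $2$.
Hence the image of $\iota^*$ is $\HH$, and the torsion maps isomorphically onto $\HH_{>0}$. The kernel is $2H^*(BG_n)$, which equals $N$ by Lemma~\ref{lemma:2.1}\,(3).

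Finally, we describe the Milnor operations. Following the proof of \cite[Proposition 2.3]{kameko}, we replace them by the derivations
\[
\partial_1=Q_1,\qquad\partial_j=Q_j-D^{p^{j-2}}Q_{j-1}+\delta^{(p-1)p^{j-2}}Q_{j-2}\quad(j\ge2).
\]
They anticommute, have square zero, and are linear over $S[\delta^{\pm1}]$.
The operation $Q_j$ sends $(x_1,x_2,t_i)$ to $(y_1^{p^j},y_2^{p^j},z_i^{p^j})$. So, for $j\ge2$, the derivation $\partial_j$ sends this triple to $(0,0,f_i^{p^{j-2}})$. It follows that $Q_0\chi=Q_0a_i=0$, and that
\begin{equation}\label{equation:2.1}
\partial_1\chi=\delta,\quad\partial_1a_i=0,\qquad\partial_j\chi=0,\quad\partial_ja_i=f_i^{p^{j-2}}\quad(j\ge2).
\end{equation}
In particular, each $\partial_j$ maps $\HH_s$ to $\HH_{s+1}$. By induction on $j$, as operators on $\HH$,
\begin{equation}\label{equation:2.2}
Q_j-\partial_j\ \text{ is a $\Fp[D,\delta]$-linear combination of }\partial_1,\dots,\partial_{j-1}.
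\end{equation}

\section{Lemmas}\label{section:3}

Put $Z_0=\HH$ and
\[
Z_m=\{x\in\HH\mid\partial_1x=\cdots=\partial_mx=0\}.
\]
By \eqref{equation:2.2}, $Z_m$ is also the common kernel of $Q_1,\dots,Q_m$, and $Q_{m+1}=\partial_{m+1}$ on $Z_m$.
The module $Z_m$ is the direct sum of its weight components. In this section, we determine it.

Let $B_n$ be the free $\Fp[f_1,\dots,f_n]$-module on the $a_I$. We call $|I|$ the exterior degree of $a_I$.
For a finite set $J$ of integers $\ge2$, let $\partial_J$ be the composite of the $\partial_j$, $j\in J$.
The following lemma and its proof are adapted from \cite[Proposition 3.4]{kameko}.

\begin{lemma}\label{lemma:3.1}
Suppose that $x\in B_n$ has exterior degree $l\ge1$, and that $\partial_jx=0$ for all $j\in J$. Then $x=\partial_Jg$ for some $g\in B_n$ of exterior degree $l+|J|$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $J$ at once. The cases $n=0$ and $J=\emptyset$ are trivial.
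We may assume that $x$ is homogeneous and nonzero.
Write $x=\sum x_\omega\omega$, where $x_\omega\in B_{n-1}$ and $\omega$ ranges over the monomials $f_n^k$ and $a_nf_n^k$.
Let $\omega$ have the least degree among those with $x_\omega\ne0$. Then $\partial_jx_\omega=0$ for all $j\in J$.

We claim that $x_\omega\in\partial_JB_{n-1}$. If $x_\omega$ has positive exterior degree, this is the inductive hypothesis.
Otherwise, $l=1$ and $\omega=a_nf_n^k$. Put $j_0=\min J$ and $\omega'=f_n^{k+p^{j_0-2}}$.
The coefficients of $\omega'$ in the equations $\partial_jx=0$ give
\[
\partial_{j_0}x_{\omega'}=-x_\omega,\qquad\partial_jx_{\omega'}=0\quad(j\in J,\ j>j_0).
\]
Since $x_{\omega'}$ has exterior degree $1$, it lies in $\partial_{J\setminus\{j_0\}}B_{n-1}$ by induction. This proves the claim.

Write $x_\omega=\partial_Jg'$, with $g'$ homogeneous in both degrees. Then $x-\partial_J(g'\omega)$ satisfies the same hypotheses as $x$, and it involves only monomials of larger degree than $\omega$. After finitely many such steps, we reach zero.
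\end{proof}

\begin{lemma}\label{lemma:3.2}
Let $m\ge1$ and $s\ge0$.
\begin{itemize}
\item[(1)] The $S$-module $Z_m\cap\HH_s$ is generated by the elements
\[
\delta^k\,\partial_2\cdots\partial_m(a_I),\qquad 2k>s,\quad|I|=m-1+2k-s,
\]
together with $\delta^{s/2}$ if $s$ is even. All these elements are nonzero.
\item[(2)] If $s$ is even, then $\partial_m\colon Z_{m-1}\cap\HH_s\to Z_m\cap\HH_{s+1}$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{equation:2.1}, the kernel of $\partial_1$ consists of the elements that do not involve $\chi$.
Such an element of weight $s$ is a sum $\sum\delta^kg_k$, where $g_k\in\Fp[D]\otimes B_n$ has exterior degree $2k-s$.
It lies in $Z_m$ if and only if every $g_k$ is killed by $\partial_2,\dots,\partial_m$. Lemma~\ref{lemma:3.1} now gives the generators in (1).

For $I'\subset I$ with $|I'|=m-1$, the coefficient of $a_{I\setminus I'}$ in $\partial_2\cdots\partial_m(a_I)$ is, up to sign, the Moore determinant
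\[
\det\bigl(f_i^{p^j}\bigr)_{i\in I',\ 0\le j\le m-2}.
\]
This is nonzero, which completes the proof of (1).

We prove (2). If $m=1$, then $x\in Z_1\cap\HH_{s+1}$ equals $\partial_1(\delta^{-1}\chi x)$.
If $m\ge2$, then, since $s+1$ is odd, each generator of $Z_m\cap\HH_{s+1}$ has the form $\pm\partial_m(\delta^k\partial_2\cdots\partial_{m-1}a_I)$. The element in parentheses lies in $Z_{m-1}\cap\HH_s$.
\end{proof}

\section{The Brown-Peterson tower}\label{section:4}

In this section, we prove Theorems~\ref{theorem:1.1} and \ref{theorem:1.2}. Let
\[
\theta\colon\bp{m}^*(BG_n)\to H^*(BG_n)\stackrel{\iota^*}{\longrightarrow}\HH
\]
be the composite. For $m\ge1$, we have the long exact sequence
\[
\bp{m}^{*+2p^m-2}\stackrel{v_m}{\longrightarrow}\bp{m}^*\longrightarrow\bp{m-1}^*\stackrel{q_m}{\longrightarrow}\bp{m}^{*+2p^m-1}.
\]
After mod $p$ reduction, $q_m$ becomes $Q_m$, up to a unit. See \cite[Proposition 1.7]{wilson} or \cite[Section 2]{quick}.
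So the reduction of a class that lifts to $\bp{m}$ is killed by $Q_1,\dots,Q_m$, and $\theta$ takes values in $Z_m$.
We argue by induction on $m$, in the spirit of Powell's treatment of elementary abelian groups \cite{powell}.

We need the fact that an element of $\bp{m}^q(BG_n)$ is zero if it vanishes on every skeleton $Y_j$ of a CW model of finite type.
The ring $H^*(BG_n;\mathbb{Q})$ is generated by Chern classes, and these lift to $\bp{m}$.
Hence the image of $\bp{m}^{q-1}(BG_n)$ in $\bp{m}^{q-1}(Y_j)$ has finite index in the image of $\bp{m}^{q-1}(Y_{j+1})$.
So the Mittag-Leffler condition holds, and the fact follows from the Milnor exact sequence.

\begin{proposition}\label{proposition:4.1}
Let $m\ge0$.
\begin{itemize}
\item[(1)] The map $\theta\colon\bp{m}^{odd}(BG_n)\to Z_m^{odd}$ is an isomorphism.
\item[(2)] A class $x\in H^{even}(BG_n)$ lifts to $\bp{m}$ if and only if $\iota^*x\in Z_m$.
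\end{itemize}
\end{proposition}

\begin{proof}
Classes of odd degree in $H^*(BG_n)$ are torsion. So the case $m=0$ follows from Proposition~\ref{proposition:2.2}.

Let $m\ge1$, and assume both statements for $m-1$.
By (2) for $m-1$ and Proposition~\ref{proposition:2.2}, the map $\theta$ sends $\bp{m-1}^{even}(BG_n)$ onto $Z_{m-1}^{even}$.
By Lemma~\ref{lemma:3.2}\,(2), the map $\theta q_m$ therefore sends it onto $Z_m^{odd}$. This proves the surjectivity in (1).

Let $x\in\bp{m}^{odd}(BG_n)$. Choose $b\in\bp{m-1}^{even}(BG_n)$ with $\theta(x)=\theta(q_mb)$.
By (1) for $m-1$, the class $x-q_mb$ maps to zero in $\bp{m-1}^*(BG_n)$. So $x=q_mb+v_mx'$ for some $x'$.
Since $v_mq_m=0$, we obtain $v_mx=v_m^2x'$.
Repeating this argument, we see that $v_mx$ is divisible by every power of $v_m$. Hence $v_mx$ vanishes on every skeleton, and so it is zero.
Thus $v_m$ annihilates $\bp{m}^{odd}(BG_n)$, and this group embeds in $\bp{m-1}^{odd}(BG_n)$. This proves (1).

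For (2), suppose that $\iota^*x\in Z_m$, and let $b$ be a lift of $x$ to $\bp{m-1}$.
Then $\theta(q_mb)=0$, so $q_mb=0$ by (1). Hence $b$ lifts to $\bp{m}$. The converse was noted above.
\end{proof}

\begin{proposition}\label{proposition:4.2}
For $m\ge0$, the weight $1$ component of $\partial_{m+1}\iota^*$ induces an isomorphism
\[
L_m(BG_n)/L_{m+1}(BG_n)\longrightarrow Z_{m+1}\cap\HH_1
\]
of degree $2p^{m+1}-1$. The target is generated over $S$ by the nonzero elements
\[
\delta^k\,\partial_2\cdots\partial_{m+1}(a_I),\qquad k\ge1,\quad|I|=m+2k-1 .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition:2.2}, the weight $0$ component of $\iota^*$ is a surjection
\[
H^*(BG_n)/\mathrm{torsion}\longrightarrow\HH_0,
\]
whose kernel is the image of $N$.
The components of $\iota^*x$ of positive weight can be changed at will by adding torsion classes to $x$.
So Proposition~\ref{proposition:4.1}\,(2) shows that $L_m(BG_n)$ is the inverse image of $Z_m\cap\HH_0$. Now apply Lemma~\ref{lemma:3.2}.
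\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
Let $n=m+1$. The element $\chi a_1\cdots a_{m+1}$ has weight $-m$. By Proposition~\ref{proposition:2.2}, we may therefore choose $u$ with
\[
\iota^*u=\partial_m\cdots\partial_1(\chi a_1\cdots a_{m+1})\in Z_m\cap\HH_0 .
\]
Its degree is
\[
m+4+\sum_{j=1}^m(2p^j-1)=2w(m)+2 .
\]
By Proposition~\ref{proposition:4.1}, $u$ lifts to $\bp{m}$. By Lemma~\ref{lemma:2.1}\,(3), $pu$ is algebraic. By Lemma~\ref{lemma:3.2},
\[
Q_{m+1}\iota^*u=\partial_{m+1}\iota^*u=\pm\delta\,\partial_2\cdots\partial_{m+1}(a_1\cdots a_{m+1})
\]
is a nonzero element of weight $1$.
If $\tau$ is a torsion class, then $\iota^*\tau\in\HH_{>0}$. So, by \eqref{equation:2.2}, $Q_{m+1}\iota^*\tau$ has components only in weights $\ge2$. Therefore
\begin{equation}\label{equation:4.1}
Q_{m+1}\iota^*(u+\tau)\ne0\quad\text{for every torsion class }\tau,
\end{equation}
and $u+\tau$ does not lift to $\bp{m+1}$.
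\end{proof}

\begin{example}
For $m=0,1,2$, the class $\iota^*u$ is
\[
\chi a_1,\qquad\delta a_1a_2,\qquad\delta(f_1a_2a_3-f_2a_1a_3+f_3a_1a_2),
\]
of degree $4$, $2p+4$ and $2p^2+2p+4$, respectively.
For odd $p$, we have $x_1x_2t_i=x_1x_2a_i$, and so
\[
\iota^*u=Q_m\cdots Q_0(x_1x_2t_1\cdots t_{m+1}).
\]
Thus $u$ restricts on $BA_{m+1}$ to Quick's class.
For $p=2$ and $m\ge2$, we recover the class denoted by $\phi_m(x_{41}\cdots x_{4,m+1})$ in \cite{kameko}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
Part (1) follows from Proposition~\ref{proposition:4.1}\,(2).

The generators in Proposition~\ref{proposition:4.2} exist if and only if $m<n$. Those of least degree have $k=1$ and $|I|=m+1$, and their degree is $2w(m+1)+1$.
They are linearly independent over $\Fp$, because the indices occurring in each of their monomials form the set $I$. This proves (2).

By Lemma~\ref{lemma:3.2}\,(1), or directly if $n=0$, we have $Z_n\cap\HH_0=S$. So $L_n(BG_n)$ is spanned by the images of $N$ and of polynomials in the Chern classes of Lemma~\ref{lemma:2.1}\,(1). All these classes are algebraic.
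Conversely, an algebraic class is killed by all $Q_j$, so it lifts by (1). This proves (3).

The module $Z_0^{odd}$ contains $\chi$. For $m\ge1$, Lemma~\ref{lemma:3.2}\,(1) shows that $Z_m^{odd}\ne0$ if and only if $m\le n$.
By Proposition~\ref{proposition:4.1}\,(1), it follows that $\bp{m}^{odd}(BG_n)=0$ if and only if $m\ge n+1$.
For such $m$, we have $q_{m+1}=0$, so the map $\bp{m+1}^*(BG_n)\to\bp{m}^*(BG_n)$ is onto.
Since $BP$ is the homotopy limit of the tower, we obtain $BP^*(BG_n)=\varprojlim_m\bp{m}^*(BG_n)$. This proves (4).
\end{proof}

\section{Proof of Theorem~\ref{theorem:1.3}}\label{section:5}

There is no K\"unneth isomorphism for $\bp{r}$, so we use an integral Morava $K$-theory. For $r\ge1$, let
\[
E=v_r^{-1}\bp{r}/(v_1,\dots,v_{r-1}),\qquad R=E^*=\Zp[v_r^{\pm1}].
\]
The spectra $\bp{r}$ and $E$ are localized regular quotients of $MU$. So they admit unital associative products \cite{strickland,angeltveit}, and we do not need commutativity.
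There are maps of spectra $\bp{r}\to E\to E/p=K(r)$.
Recall that the first possible differential in the Atiyah-Hirzebruch spectral sequence for $K(r)$ is a unit multiple of $v_rQ_r$ \cite{yagita}.

\begin{lemma}\label{lemma:5.1}
Let $Y$ be a finite complex, and let $u\in H^{2i}(Y)$. Suppose that
\begin{itemize}
\item[(a)] $H^j(Y)$ is torsion free for all even $j\le2i-2(p^r-1)$;
\item[(b)] $Q_r$ is nonzero on the reduction of $u+\tau$ for every torsion class $\tau\in H^{2i}(Y)$.
\end{itemize}
Then $p^{k-1}u^{\times k}\in H^*(Y^k)$ does not lift to $\bp{r}$ modulo torsion.
\end{lemma}

\begin{proof}
For a finite complex $W$, let $\mathcal{E}(W)$ be the image of the Chern-Dold character
\[
E^*(W)\longrightarrow E^*(W)\otimes\mathbb{Q}=H^*(W;\mathbb{Q})\otimes R .
\]
Filter it by its intersections with the submodules $H^{\ge j}(W;\mathbb{Q})\otimes R$.
The successive quotients have the form $\mathcal{L}^j(W)\otimes R$, where $\mathcal{L}^j(W)$ is a full $\Zp$-lattice in $H^j(W;\mathbb{Q})$.
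In particular, $\mathcal{E}(W)$ has an $R$-basis whose leading terms form a basis of $\mathcal{L}^*(W)$.
The character of a class in $\bp{r}^j(W)$ is its image in $H^j(W;\mathbb{Q})$ plus terms of higher cohomological degree. So a class in $H^j(W)$ that lifts to $\bp{r}$ has its rational image in $\mathcal{L}^j(W)$.

First, we show that $\mathcal{L}^*$ satisfies the K\"unneth formula.
Every finitely generated graded $R$-module is a sum of shifts of $R$ and of modules $R/p^a$.
So the $E$-module spectrum $F(W_+,E)$ is a wedge of suspensions of $E$ and of spectra $E/p^a$.
Mapping $W'_+$ into this wedge, we see that $E^*(W\times W')$ is generated by external products and torsion.
Hence $\mathcal{E}(W\times W')=\mathcal{E}(W)\otimes_R\mathcal{E}(W')$. Taking products of bases as above, we obtain
\[
\mathcal{L}^*(W\times W')=\mathcal{L}^*(W)\otimes\mathcal{L}^*(W').
\]

Next, we show that $u\notin\mathcal{L}^{2i}(Y)$. By (b), the rational image of $u$ is nonzero.
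Suppose that the character of $e\in E^{2i}(Y)$ is $u$ plus terms of higher degree.
The skeletal filtration $j$ of $e$ satisfies $j\le2i$ and $j\equiv2i\bmod2(p^r-1)$.
In the Atiyah-Hirzebruch spectral sequence, $e$ is represented by a permanent cycle $e'\otimes v_r^a$, with $0\ne e'\in H^j(Y)$. The degree $j$ term of the character of $e$ is $e'\otimes v_r^a$.
If $j<2i$, then $e'$ is torsion, which contradicts (a).
So $j=2i$ and $e'=u+\tau$ with $\tau$ torsion. The reduction of $e'$ is then a permanent cycle for $K(r)$, which contradicts (b).

Therefore, rationally, $u=p^{-a}u_0$, where $a\ge1$ and $u_0$ belongs to a basis of $\mathcal{L}^{2i}(Y)$.
By the K\"unneth formula, $u_0^{\times k}$ belongs to a basis of $\mathcal{L}^{2ik}(Y^k)$. So $p^{k-1}u^{\times k}=p^{k-1-ak}u_0^{\times k}$ does not lie in this lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.3}]
(1) Let $u$ be the class constructed in Section~\ref{section:4}.
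The external power of a lift of $u$ to $\bp{m}$ lifts $u^{\times k}$. The class $p^ku^{\times k}=(pu)^{\times k}$ is algebraic.

Let $Y$ be a finite skeleton of $BG_{m+1}$ of dimension greater than $2w(m+1)+1$. We apply Lemma~\ref{lemma:5.1} with $r=m+1$ and $i=w(m)+1$.
Since $w(m)\le p^{m+1}-1$, condition (a) involves only $j\le2$. It holds because $Y$ is simply connected. Condition (b) is \eqref{equation:4.1}.

(2) We may assume that $i\ge1$. It suffices to treat the universal case $Y=\Omega^\infty\Sigma^{2i}\bp{m}$, with its universal class $e\in\bp{m}^{2i}(Y)$.
The space $Y$ is $(2i-1)$-connected, and $H^{2i}(Y)\cong\Zp$ is detected on the bottom sphere $S^{2i}\to Y$.
The class $v_m^ke$ has degree $2i-2k(p^m-1)\le2w(m)$. So, by Wilson's theorem, it lifts to a reduced class $z\in BP^*(Y)$.
The restriction of $z$ to $S^{2i}$ is an element $a\in\pi_*BP$ with
\[
a\equiv v_m^k\bmod(v_{m+1},v_{m+2},\dots).
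\]

Embed $\pi_*BP$ in $H_*(BP;\Zp)=\Zp[l_1,l_2,\dots]$ by the Hurewicz map.
Hazewinkel's formula
\[
v_j=pl_j-\sum_{0<b<j}l_bv_{j-b}^{p^b}
\]
gives $v_j\equiv pl_j\bmod p^2$. So the elements $v_j/p$ are polynomial generators of $H_*(BP;\Zp)$.
The coefficient of $(v_m/p)^k$ is a linear functional on $H_*(BP;\Zp)$, and its value on $a$ is $p^k$.
Since $BP$ has only even cells, this functional lifts to a stable operation $\varphi\in BP^{2k(p^m-1)}(BP)$ with $\varphi(a)=p^k$.
Then $\varphi(z)\in BP^{2i}(Y)$ restricts to $p^k$ on the bottom sphere. So its image in $H^{2i}(Y)$ is $p^k$ times the image of $e$.
\end{proof}

\section{Proof of Proposition~\ref{proposition:2.2}}\label{section:6}

In this section, $p$ is odd, and $T$ denotes the torsion subgroup of $H^*(BG_n)$.
We first construct classes that realize $\HH$. We then show by a count of lengths that, apart from $N$, there are no others.

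\begin{lemma}\label{lemma:6.1}
Let $n\ge1$, and let $\tau\in H^q(BG_{n-1})$ be a torsion class with $q+1<2p^2$.
Suppose that $\iota^*(\tau)a_n$ lies in $H^*(BA_n;\Fp)$. Then it is in the image of $H^{q+1}(BG_n)$.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}\colon G_n\to G_{n-1}$ forget $g_n$, and let $\sigma\colon G_{n-1}\to G_n$ be the section given by $g_n=g_0$. Put
\[
\widetilde G'=\widetilde G_{n-1}\times GL_p,\qquad G'=\widetilde G'/\Cx .
\]
The character $\lambda=\det g_n/\det g_0$ of $G'$ is onto and has kernel $G_n$. So $BG_n\to BG'$ is, up to homotopy, a circle bundle with Euler class $c_1(\lambda)$.

Let $\pi'\colon BK'\to BG'$ be the pullback of $BK_{n-1}\to BG_{n-1}$. We claim that
\[
c_1(\lambda)=\pi'_*\,c_p(V_n\otimes\ell^{-1}).
\]
Since $H^2(BG')\to H^2(B\widetilde G')$ is injective, we may check this over $B\widetilde G'$. There $\pi'$ becomes the projective bundle of $V_0$.
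Put $\xi=c_1(\ell^{-1})$. We have $c_p(V_0\otimes\ell^{-1})=0$, so
\[
c_p(V_n\otimes\ell^{-1})=\sum_{j=1}^p\bigl(c_j(V_n)-c_j(V_0)\bigr)\xi^{p-j}.
\]
The push-forward is the coefficient of $\xi^{p-1}$, and the claim follows.

The class $\tau$ vanishes on $BK_{n-1}$, and hence on $BK'$. By the projection formula, $\tau\,c_1(\lambda)=0$ in $H^*(BG')$.
The Gysin sequence now gives a class $\tau'\in H^{q+1}(BG_n)$ whose integral over the circle is $\tau$.

Let $A'=\sigma(A_{n-1})\times\Cx\subset G'$, where $\Cx$ is the group of scalars in the last factor.
The restriction of $\lambda$ to $A'$ is onto and has kernel $A_n$. So our circle bundle pulls back to $BA_n\to BA'$. We have
\begin{gather*}
H^*(BA';\Fp)=H^*(BA_{n-1};\Fp)[z_n],\\
H^*(BA_n;\Fp)=H^*(BA';\Fp)\oplus H^*(BA';\Fp)\,t_n .
\end{gather*}
Up to a unit, integration over the circle takes the coefficient of $t_n$. So, after multiplying $\tau'$ by a unit, we may assume that
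\[
\eta=\iota^*\tau'-\iota^*(\tau)a_n
\]
lies in $H^*(BA_{n-1};\Fp)[z_n]$.

For $\gamma\in\Gamma$, conjugation by $(1,\dots,1,\gamma)\in G_n$ preserves $A_n$.
It fixes $x_1,x_2,t_1,\dots,t_{n-1}$, and it adds to $t_n$ an element of $\langle x_1,x_2\rangle$. Every such element occurs.
These automorphisms fix $\iota^*\tau'$, because they are inner in $G_n$. They fix $a_n$, because they act on its determinant by column operations.
So $\eta$ is invariant under $z_n\mapsto z_n+y$ for all $p^2$ elements $y\in\langle y_1,y_2\rangle$.

As a polynomial in $z_n$, the class $\eta$ has degree less than $p^2$. Its coefficients lie in a free module over the domain $\Fp[y_1,y_2]$.
Hence $\eta$ does not involve $z_n$.
Since $\sigma^*a_n=0$, we obtain $\eta=\iota^*\mathrm{pr}^*\sigma^*\tau'$. The required class is $\tau'-\mathrm{pr}^*\sigma^*\tau'$.
\end{proof}

\begin{proposition}\label{proposition:6.2}
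We have $\mathrm{Im}\,\iota^*\supset\HH$ and $\iota^*(T)\supset\HH_{>0}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:2.1}, the image of $\iota^*$ contains $S$, and $\chi,\delta\in\iota^*(T)$.
Lemma~\ref{lemma:6.1}, with $n=1$ and $q=3$, shows that
\[
\chi a_1=Q_0(x_1x_2t_1)
\]
comes from $BG_1$. By Lemma~\ref{lemma:2.1}\,(2), $\delta a_1=Q_1(\chi a_1)$ then comes from a torsion class of degree $2p+3$.
Since $2p+4<2p^2$, Lemma~\ref{lemma:6.1} applies again, and shows that
\[
\delta a_1a_2=Q_1Q_0(x_1x_2t_1t_2)
\]
comes from $BG_2$.
Pulling back along the projections $G_n\to G_1$ and $G_n\to G_2$, we obtain $\chi a_i,\ \delta a_ia_j\in\mathrm{Im}\,\iota^*$ and $\delta a_i\in\iota^*(T)$.

A monomial $\delta^k\chi^ea_I$ with $|I|\le2k+e$ is, up to sign, a product of elements of the forms $\delta$, $\delta a_i$, $\delta a_ia_j$, $\chi$ and $\chi a_i$.
If $|I|<2k+e$, then one of the factors is $\delta$, $\delta a_i$ or $\chi$.
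\end{proof}

For the upper bound, we use the action of $B\Cx$ on $B\widetilde G_n$, as Toda \cite{toda} did for projective unitary groups.
Put $M=H^*(B\widetilde G_n)$ and
\[
F_i(\xi)=\xi^p+c_1(V_i)\xi^{p-1}+\cdots+c_p(V_i).
\]
Write
\[
F_0=\xi^p+\sum_{j=1}^pb_j\xi^{p-j},\qquad F_i-F_0=\sum_{j=2}^pc_{ij}\xi^{p-j}\quad(1\le i\le n).
\]
Then $M$ is the polynomial algebra over $\Zp$ on the $b_j$ and the $c_{ij}$, which have degree $2j$.
The multiplication $\widetilde G_n\times\Cx\to\widetilde G_n$ induces a coaction of $H^*(B\Cx)=\Zp[r]$ on $M$, given by $F_i(\xi)\mapsto F_i(\xi+r)$.
So $M$ is a graded module over the group scheme $\Ga=\mathrm{Spec}\,\Zp[r]$.

The \v{C}ech nerve of $B\widetilde G_n\to BG_n$ is the simplicial space $[s]\mapsto B\widetilde G_n\times(B\Cx)^s$, and its realization is $BG_n$.
The $E_1$-term of its spectral sequence \cite{segal} is the cobar complex of $M$. Thus we have a first quadrant spectral sequence
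\begin{equation}\label{equation:6.1}
E_2^{s,t}=H^s(\Ga;M)_t\ \Longrightarrow\ H^{s+t}(BG_n).
\end{equation}
Its edge homomorphism is the restriction to $M$. Let $N_0\subset E_2^{0,*}$ be the image of $N$.

We bound $E_2$ by reducing to the Frobenius kernel $\alpha_p\subset\Ga$ over $\Fp$.
A graded $\alpha_p$-module is a graded module over the Hopf algebra $\Fp[\nabla]/(\nabla^p)$, where $\nabla$ is primitive and lowers degrees by $2$.
We write $H^s(W)$ for $H^s(\alpha_p;W)$, and $W\langle d\rangle$ for $W$ with its degrees raised by $d$.
The periodic resolution shows that $H^{2k+e}(\Fp)$ is one dimensional and lies in degree $2pk+2e$, for $e=0,1$. It also shows that
\[
H^{s+2}(W)\cong H^s(W)\langle2p\rangle\qquad(s\ge1).
\]
Let $U$ be the free module of rank one with a basis in degrees $0,2,\dots,2p-2$. Let $b_0\in U$ be a basis element of degree $0$, and put $U'=(U/b_0)\langle2\rangle$.
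The next lemma is the analogue for $\alpha_p$ of a result of Almkvist and Fossum on cyclic groups \cite{af}.

\begin{lemma}\label{lemma:6.3}
For every graded $\alpha_p$-module $W$ and every $s\ge1$, we have
\begin{align*}
H^s(\Sym^kU\otimes W)&\cong\begin{cases}H^s(W)\langle2p(p-1)l\rangle&\text{if }k=pl,\\0&\text{otherwise,}\end{cases}\\
H^s(\Sym^kU'\otimes W)&\cong\begin{cases}H^s(W)\langle2p^2l\rangle&\text{if }k=pl,\\H^{s+1}(W)\langle2p^2l+2\rangle&\text{if }k=pl+1,\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
For $k\ge1$, we have the exact Koszul complex
\[
0\to\Lambda^pU\otimes\Sym^{k-p}U\to\cdots\to\Lambda^1U\otimes\Sym^{k-1}U\to\Sym^kU\to0,
\]
in which negative symmetric powers are zero.
For $0<j<p$, the module $\Lambda^jU$ is a summand of $U^{\otimes j}$. So its tensor product with any module is free, and has no higher cohomology.
Also, $\Lambda^pU=\Fp\langle p(p-1)\rangle$. Since $p-1$ is even, we obtain
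\begin{align*}
H^s(\Sym^kU\otimes W)&\cong H^{s+p-1}(\Sym^{k-p}U\otimes W)\langle p(p-1)\rangle\\
&\cong H^s(\Sym^{k-p}U\otimes W)\langle2p(p-1)\rangle .
\end{align*}
The first formula follows by induction on $k$. The second follows from the first and the exact sequence
\[
0\to\Sym^{k-1}U\stackrel{b_0}{\longrightarrow}\Sym^kU\to(\Sym^kU')\langle-2k\rangle\to0.\qedhere
\]
\end{proof}

We write $\HH_s^q$ for the part of $\HH_s$ of degree $q$.

\begin{proposition}\label{proposition:6.4}
In the spectral sequence \eqref{equation:6.1}, lengths over $\Zp$ satisfy
\[
\mathrm{length}\,E_2^{s,t}\le\dim\HH_s^{s+t}\quad(s\ge1),\qquad\mathrm{length}\,(E_2^{0,t}/N_0^t)\le\dim\HH_0^t .
\]
\end{proposition}

\begin{proof}
The coaction is given on the $b_j$ by
\[
b_j\longmapsto\binom pjr^j+\sum_{k=1}^j\binom{p-k}{j-k}b_kr^{j-k}.
\]
So the ideal $J=(p,b_1,\dots,b_{p-1})$ of $M$ is invariant, and $b_p\mapsto b_p+r^p$ modulo $J$.
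Let $b_0$ be the class of $p$ in $J/J^2$. The $\Fp$-span of $b_0,\dots,b_{p-1}$ in $J/J^2$ is a $\Ga$-submodule. On it, we have
\[
\nabla b_1=b_0,\qquad\nabla b_j=(p-j+1)b_{j-1}\quad(2\le j\le p-1).
\]
So its restriction to $\alpha_p$ is $U$.
Similarly, $\nabla c_{i2}=0$ and $\nabla c_{ij}=(p-j+1)c_{i,j-1}$ for $3\le j\le p$. So $c_{i2},\dots,c_{ip}$ span a $\Ga$-submodule of $M/J$ whose restriction to $\alpha_p$ is $U'$.

The generators of $J$ form a regular sequence. Hence, as a $\Ga$-module,
\[
\mathrm{gr}_JM=\Fp[b_p]\otimes\Sym\,U\otimes(\Sym\,U')^{\otimes n}.
\]
The first factor is the coordinate ring $\Fp[r^p]$ of the affine quotient $\Ga/\alpha_p$.
By the tensor identity and Shapiro's lemma \cite[Part I, Chapters 3--5]{jantzen},
\[
H^s(\Ga;\mathrm{gr}_JM)\cong H^s\bigl(\alpha_p;\Sym\,U\otimes(\Sym\,U')^{\otimes n}\bigr).
\]

Let $s\ge1$. By Lemma~\ref{lemma:6.3}, the right-hand side is the direct sum of the spaces
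\[
H^{s+|I|}(\Fp)\bigl\langle2|I|+2p(p-1)l_0+2p^2(l_1+\cdots+l_n)\bigr\rangle,
\]
over all $I\subset\{1,\dots,n\}$ and all $l_0,\dots,l_n\ge0$.
Write $s+|I|=2k+e$ with $e\in\{0,1\}$. Then
\[
s+(2pk+2e)+2|I|=(2p+2)k+3e+|I| .
\]
So the total degree of this summand equals the degree of the monomial
\[
D^{l_0}f_1^{l_1}\cdots f_n^{l_n}\delta^k\chi^ea_I,
\]
which has weight $s$. Therefore
\[
\dim H^s(\Ga;\mathrm{gr}_JM)_t=\dim\HH_s^{s+t}.
\]

In each bidegree, the cobar complex of $M$ is a finitely generated free $\Zp$-module. For $k\ge t$, the internal degree $t$ part of the cobar complex of $J^k$ is divisible by $p^{k-t}$.
So the images of the groups $H^s(\Ga;J^k)_t$ form a separated filtration of $H^s(\Ga;M)_t$.
Its successive quotients are subquotients of the groups $H^s(\Ga;J^k/J^{k+1})_t$. This proves the first inequality.

For the second, let $V$ be the module of polynomials in $\xi$ of degree less than $p$ over $\Zp$, with the coaction $\xi\mapsto\xi-r$.
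The projective bundle formula, with $\xi=c_1(\ell^{-1})$, and the splitting of $\widetilde K_n$ give
\[
V\otimes M=M[\xi]/(F_0)=H^*(B\widetilde K_n)=H^*(BK_n)\otimes\Zp[\xi].
\]
These identifications respect the coactions, and the coaction on $H^*(BK_n)$ is trivial.
So $V\otimes M$ has no higher $\Ga$-cohomology, and its invariants are $H^*(BK_n)$.
Since $(p-1)!$ is a unit, there is an exact sequence of $\Ga$-modules
\[
0\longrightarrow M\longrightarrow V\otimes M\stackrel{d/d\xi}{\longrightarrow}(V\otimes M)\langle2\rangle\longrightarrow M\langle2p\rangle\longrightarrow0 .
\]
Its last map takes the coefficient of $\xi^{p-1}$. This is the push-forward along $B\widetilde K_n\to B\widetilde G_n$, so the image of the invariants is $N_0$. Hence
\[
E_2^{0,t}/N_0^t\cong E_2^{2,t+2p}.
\]
Multiplication by $\delta$ is an isomorphism from $\HH_0^t$ to $\HH_2^{t+2p+2}$. So the second inequality follows from the first.
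\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:2.2} for odd $p$]
The groups $E_2^{s,t}$ are finite for $s\ge1$, and $M$ is torsion free. So $T$ is the kernel of the edge homomorphism of \eqref{equation:6.1}.
By Proposition~\ref{proposition:6.4}, in each degree, the length of $T$ is at most the dimension of $\HH_{>0}$.
Since $\iota^*(T)\supset\HH_{>0}$ by Proposition~\ref{proposition:6.2}, the map $\iota^*$ sends $T$ isomorphically onto $\HH_{>0}$.

The group $H^*(BG_n)/(T+N)$ embeds in $E_2^{0,*}/N_0$. So, in each degree, its length is at most the dimension of $\HH_0$.
Since $\iota^*(N)=0$, we have an induced map
\[
H^*(BG_n)/(T+N)\longrightarrow H^*(BA_n;\Fp)/\HH_{>0}.
\]
Its image contains $\HH/\HH_{>0}\cong\HH_0$. So it is an isomorphism onto $\HH/\HH_{>0}$.
It follows that $\mathrm{Im}\,\iota^*=\HH$ and $\mathrm{Ker}\,\iota^*\subset T+N$.
Since $\iota^*$ is injective on $T$ and zero on $N$, its kernel is $N$.
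\end{proof}

\end{document}
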